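\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\title{A short proof of the sharp lower tail for an integrated logarithm of averaged Gaussian squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortfall in the service accumulated by many independent Gaussian channels is exponentially rare. Xu and Zhao determined its probability up to a factor $1+o(1)$, together with the conditional law of the fluctuations. We give a short, self-contained proof of their theorem. Convexity and the Gaussian Brascamp--Lieb inequality reduce the exponential moment of the nonlinear remainder to a one-dimensional integral, with an explicit bound at every sample size. A single integration by parts then turns the central limit theorem into the required weighted local limit. Vanishing type proportions need no separate argument, and conditional moments of all orders converge. The entropy stability inequality, the reliability exponent and the conditional path laws follow as corollaries.
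\end{abstract}

\noindent\textit{MSC:} 60F10, 60G15, 60F05.\\
\textit{Keywords:} Gaussian processes, sharp large deviations, conditional limit theorem, Brascamp--Lieb inequality.

\section{Introduction}
\label{sec:intro}

The information carried by a fading channel before a deadline is the time integral of a logarithm of the received power. When the power is an average over many independent modes, this integral falls well below its typical value only if the modes weaken together. How likely is that, and what does the power look like when it happens?

Fix $T,\rho>0$ and finitely many types $1\le k\le m$. Type $k$ has a power $p_k>0$ and a law $P_k$, that of a centered continuous Gaussian process on $[0,T]$ with covariance $C_{k,0}$. Under $\Prb$, take $d=\sum_kn_k$ independent paths $X_{ki}$, of which $n_k$ have law $P_k$, and put
\[
 q_d(t)=\frac1d\sum_{k,i}p_kX_{ki}(t)^2,\qquad
 S_d=\int_0^T\log(1+\rho q_d(t))\,dt,\qquad P_d(b)=\Prb(S_d\le b).
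\]
We assume only that $C_{k,0}(t,t)>0$ for all $k$ and $t$. This is implied by the positive definiteness assumed in \cite{XZ}.

\medskip\noindent\textit{Related work.}
The theorem proved here is due to Xu and Zhao \cite[Theorem~4.1]{XZ}, and theirs is the only earlier proof we know. It follows the tilting scheme of Bahadur and Ranga Rao \cite{BR}. A determinant prefactor is familiar from Laplace approximations in Banach spaces \cite{Bol,AL}, but, as noted in \cite{XZ}, squared Gaussian paths lack the square-exponential moment required in \cite{AL}.

Two steps make the proof in \cite{XZ} long. The first is an exponential moment bound for the nonlinear part of the likelihood (Lemma~4.3 there). Far from the saddle it uses an entropy gap and large deviations on time grids, modulus estimates, and auxiliary paths for types of vanishing proportion. Near the saddle it uses a truncated Gaussian tail bound in Hilbert space. The second step is a local limit (Lemmas~4.2 and~4.4 there). It uses Fourier inversion, Berry--Esseen bounds for half-samples and tightness on thin strips, and further block decompositions control tails and moments. We replace both steps. From \cite{XZ} we keep the tilt and its fixed-point equation, the row-sum bound on the curvature, the likelihood identity and the final Gaussian computation. All of these are proved below.

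Both replacement tools are classical. The first is the geometric Brascamp--Lieb inequality \cite{BL,Ball}, in the Gaussian form of Chen, Dafnis and Paouris \cite[Theorem~1(i)]{CDP}. Continuous versions appear in \cite{Barthe,CEM,LH}. We include the usual heat-flow proof in stochastic form; compare \cite{CLL,Lehec}. The passage from such inequalities to entropy bounds is a known duality \cite{CCE}. The second tool is the representation of a density by integration by parts \cite[Section~2.1]{Nualart}, which is used for convergence of densities in \cite{HLN,BC}. Our contribution is to see that these tools fit the present problem.

\medskip\noindent\textit{Main results.}
Theorem~\ref{thm:sharp} is the full statement of \cite[Theorem~4.1]{XZ}, with moments of every order in place of order two. It gives
\[
 P_d(b)\sim\frac{\det(\Id-K)^{-1/2}}{\theta\sqrt{2\pi dV}}\,e^{-dI(b)},
\]
and a conditional limit in which a Gaussian profile is independent of an exponential deficit.

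The main observation is Proposition~\ref{prop:moment}. By convexity, the remainder is at most a time integral of functions of chi-square variables. The ordinary H\"older inequality would bound its exponential moment if a certain operator had small trace. The Gaussian H\"older inequality asks only that the operator have norm below one, and quadratic tilting guarantees this. Lemma~\ref{lem:local} then obtains the local limit by dilating the initial values of the paths.

Corollaries~\ref{cor:entropy}, \ref{cor:exponent} and~\ref{cor:paths} recover the entropy inequality, the exponent and the conditional path laws of \cite[Theorems~2.3, 3.2 and~3.3]{XZ}. We do not treat the separate results of that paper on small saddles, Ornstein--Uhlenbeck error rates or covariance comparison.

\section{The Gaussian saddle and an exponential moment bound}
\label{sec:saddle}

In this section $\theta>0$, and $\pi=(\pi_k)$ is any probability vector. Terms with $\pi_k=0$ are dropped from sums weighted by $\pi$. Integrals without limits are over $[0,T]$. Put
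\[
 M=\max_{k,t}p_kC_{k,0}(t,t),\qquad \kappa=2\theta\rho TM,\qquad
 \alpha=\frac1{1+\kappa},\qquad \beta=1-\alpha.
\]

\subsection{Quadratic tilts and the fixed point}

For a positive $g\in C([0,T])$, define the probability law $Q_{k,g}$ by
\[
 \frac{dQ_{k,g}}{dP_k}=\mathcal Z_k(g)^{-1}\exp\Big\{-p_k\int gX^2\Big\}.
\]
Let $v_t$ be $X(t)$, viewed as a vector of the closed subspace of $L^2(P_k)$ spanned by the process. The curve $t\mapsto v_t$ is continuous, and
\[
 A_{k,g}=2p_k\int g(t)\,v_t\otimes v_t\,dt
\]
is a positive operator of trace at most $2TM\|g\|_\infty$. An orthonormal eigenbasis consists of independent standard normal variables $\gamma_j$, with eigenvalues $\lambda_j$. Expanding $X(t)=\sum_j\langle v_t,\gamma_j\rangle\gamma_j$ gives $2p_k\int gX^2=\sum_j\lambda_j\gamma_j^2$. Under $Q_{k,g}$ the $\gamma_j$ are therefore independent $N(0,(1+\lambda_j)^{-1})$ variables. So $Q_{k,g}$ is centered Gaussian, with covariance
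\begin{equation}
 C_{k,g}(t,t')=\langle u_{k,t},u_{k,t'}\rangle,\qquad u_{k,t}=(\Id+A_{k,g})^{-1/2}v_t.
 \label{eq:cov}
\end{equation}
Write $c_k(t)=C_{k,g}(t,t)$ and $m_g=\sum_k\pi_kp_kc_k$. Then $0<p_kc_k\le M$ and $0<m_g\le M$.

\begin{lemma}[Saddle and curvature]
\label{lem:saddle}
There is exactly one positive continuous $g$ such that $g=\theta w$, where $w=\rho/(1+\rho m_g)$. For this $g$ and every $k$,
\begin{equation}
 2p_k\int g(t)\,u_{k,t}\otimes u_{k,t}\,dt\preceq\beta\,\Id.
 \label{eq:frame}
\end{equation}
The kernel
\[
 K(t,t')=2\theta\,w(t)w(t')\sum_k\pi_kp_k^2C_{k,g}(t,t')^2
\]
defines a positive trace-class operator on $L^2([0,T])$ with $\|K\|\le\beta$. As functions of $(\pi,\theta)$, $g$ and $C_{k,g}$ are continuous in the uniform norm, and $K$ is continuous in the trace norm.
\end{lemma}

\begin{proof}
We use the order argument of Thompson \cite{Thompson}. If $\|\log g-\log g'\|_\infty\le\delta$, then
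\[
 e^{-\delta}(\Id+A_{k,g})\preceq\Id+A_{k,g'}\preceq e^{\delta}(\Id+A_{k,g}).
\]
Inverting and using \eqref{eq:cov} gives $\|\log m_g-\log m_{g'}\|_\infty\le\delta$. The function $x\mapsto\log(1+\rho e^x)$ has slope at most $\rho M/(1+\rho M)<1$ for $x\le\log M$. Hence $\log g\mapsto\log(\theta\rho)-\log(1+\rho m_g)$ is a contraction of $C([0,T])$, uniformly in $(\pi,\theta)$. Its fixed point is unique and continuous in $(\pi,\theta)$. It follows that the curves $u_{k,\cdot}$ are continuous in $(\pi,\theta)$ for the uniform norm.

The left side of \eqref{eq:frame} equals $A_{k,g}(\Id+A_{k,g})^{-1}$. Since $g\le\theta\rho$, we have $\|A_{k,g}\|\le\kappa$, and \eqref{eq:frame} follows. Testing it on $u_{k,t}$ gives $\int K(t,t')\,dt'\le\beta w(t)m_g(t)\le\beta$. The kernel is symmetric and nonnegative, so $\|K\|\le\beta$ by the Schur test.

Finally, $K(t,t')=\langle a_t,a_{t'}\rangle$ with $a_t=\sqrt{2\theta}\,w(t)(\sqrt{\pi_k}\,p_k\,u_{k,t}\otimes u_{k,t})_k$. Thus $K=L^*L$, where $Lf=\int f(t)a_t\,dt$ is Hilbert--Schmidt and is continuous in $(\pi,\theta)$ for the Hilbert--Schmidt norm.
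\end{proof}

From now on $g$ is this fixed point. With $\det$ the Fredholm determinant, set
\[
 B(\theta)=\int\log(1+\rho m_g),\quad D=\det(\Id-K)^{-1/2},\quad
 \Sigma=\theta^{-1}K(\Id-K)^{-1},\quad V=\langle1,\Sigma1\rangle.
\]
These are continuous in $(\pi,\theta)$. Also $V\ge\theta^{-1}\langle1,K1\rangle>0$, because the kernel is continuous, nonnegative and positive on the diagonal.

\subsection{The nonlinear remainder}

Let $\phi(z)=z-1-\log z\ge0$, with $\phi(0)=\infty$. For nonnegative integrable profiles $q$ and $x$, define
\[
 \mathcal R(q)=\theta\int\phi\Big(\frac{1+\rho q}{1+\rho m_g}\Big),\qquad
 \Psi_k(x)=p_k\int g\,c_k\,\phi\Big(\frac x{c_k}\Big).
\]
The argument of $\phi$ in $\mathcal R(q)$ equals $1+w(q-m_g)$. Hence
\begin{equation}
 \int g(q-m_g)=\mathcal R(q)+\theta\Big\{\int\log(1+\rho q)-B(\theta)\Big\}.
 \label{eq:identity}
\end{equation}
If $q=\sum_k\pi_kp_kx_k$, the same argument of $\phi$ is a convex combination of $1$ and the ratios $x_k/c_k$. The weights are $(1+\rho m_g)^{-1}$ and $\pi_kp_kwc_k$. Since $\phi$ is convex and $\phi(1)=0$,
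\begin{equation}
 \mathcal R\Big(\sum_k\pi_kp_kx_k\Big)\le\sum_k\pi_k\Psi_k(x_k).
 \label{eq:convex}
\end{equation}

\begin{lemma}[Gaussian H\"older inequality]
\label{lem:holder}
Let $(e_t)_{t\in[0,T]}$ be a continuous curve of unit vectors in a Hilbert space, and let $\mu$ be a finite measure with $\int e_t\otimes e_t\,\mu(dt)\preceq\Id$. Let $\Xi$ be a continuous process in $\R^n$ whose coordinates are independent centered Gaussian processes with covariance $\langle e_t,e_{t'}\rangle$. If $f:\R^n\to[0,\infty]$ is continuous and $\gamma$ is standard normal in $\R^n$, then
\[
 \E\exp\int f(\Xi(t))\,\mu(dt)\le\big(\E e^{f(\gamma)}\big)^{\mu([0,T])}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $f$ bounded. Fine Riemann approximations of $(1-\varepsilon)\mu$ still satisfy the hypothesis, because $e_t$ is continuous. By bounded convergence it is therefore enough to treat a finite sum $\mu=\sum_j\mu_j\delta_{t_j}$.

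Let $(\Xi_j(\tau))_j$, $0\le\tau\le1$, be a Brownian motion whose value at time one has the law of $(\Xi(t_j))_j$. Each $\Xi_j$ is a standard Brownian motion in $\R^n$. The function $\Phi(\tau,x)=\log\E e^{f(x+\sqrt{1-\tau}\gamma)}$ is bounded and continuous. For $\tau<1$ it is smooth and solves $\partial_\tau\Phi+\frac12\Delta\Phi=-\frac12|\nabla\Phi|^2$. Put
\[
 Y_\tau=\exp\sum_j\mu_j\Phi(\tau,\Xi_j(\tau)),\qquad a_j=\nabla\Phi(\tau,\Xi_j(\tau)).
\]
By It\^o's formula, the drift of $Y$ is
\[
 \frac{Y_\tau}2\Big\{\sum_{j,l}\mu_j\mu_l\langle e_{t_j},e_{t_l}\rangle\,a_j\cdot a_l-\sum_j\mu_j|a_j|^2\Big\}.
\]
This is nonpositive, since the Gram matrix of the vectors $\sqrt{\mu_j}\,e_{t_j}$ has the same norm as $\sum_j\mu_je_{t_j}\otimes e_{t_j}$. So $Y$ is a bounded continuous supermartingale, and $\E Y_1\le Y_0$ is the claim.
\end{proof}

\begin{proposition}[Exponential moment at every sample size]
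\label{prop:moment}
Let $0\le s<1/\beta$. If $n\ge1$ and $X_1,\dots,X_n$ are independent with law $Q_{k,g}$, then
\begin{equation}
 \E\exp\Big\{sn\,\Psi_k\Big(\frac1n\sum_iX_i^2\Big)\Big\}\le(1-s\beta)^{-1/\alpha}.
 \label{eq:one-type}
\end{equation}
Consequently, if $\pi_k=n_k/d$ and $Q_d=\bigotimes_kQ_{k,g}^{\otimes n_k}$, then
\begin{equation}
 \E_{Q_d}e^{sd\,\mathcal R(q_d)}\le(1-s\beta)^{-m/\alpha}.
 \label{eq:moment}
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:holder} with $e_t=u_{k,t}/\sqrt{c_k(t)}$, $\Xi=(X_i/\sqrt{c_k})_i$ and
\[
 \mu(dt)=\frac{2p_kg(t)c_k(t)}\beta\,dt,\qquad f(x)=s\beta\,\frac n2\,\phi\Big(\frac{|x|^2}n\Big).
\]
Then $\int f(\Xi)\,d\mu$ is the exponent in \eqref{eq:one-type}. The hypothesis of the lemma is \eqref{eq:frame}, and $\mu([0,T])\le\kappa/\beta=1/\alpha$.

The variable $\log(|\gamma|^2/n)$ has density proportional to $e^{-\ell(y)}$, where $\ell(y)=\frac n2\phi(e^y)=\frac n2(e^y-1-y)$. As $\ell$ is convex and $\ell(0)=0$, we have $(1-s\beta)\ell(y)\ge\ell((1-s\beta)y)$. Therefore
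\[
 \E e^{f(\gamma)}=\frac{\int_\R e^{-(1-s\beta)\ell(y)}\,dy}{\int_\R e^{-\ell(y)}\,dy}\le\frac1{1-s\beta}.
\]
This proves \eqref{eq:one-type}. Independence of the types and \eqref{eq:convex} give \eqref{eq:moment}.
\end{proof}

\subsection{The entropy minimum}

For path laws $Q'=(Q'_k)$, let
\[
 \mathcal H(Q')=\sum_k\pi_kD(Q'_k\Vert P_k),\qquad
 m_{Q'}=\sum_k\pi_kp_k\E_{Q'_k}X^2,\qquad F(Q')=\int\log(1+\rho m_{Q'}),
\]
where $D(\cdot\Vert\cdot)$ is relative entropy. The rate is $I(b)=\inf\{\mathcal H(Q'):F(Q')\le b\}$. Write $Q^*=(Q_{k,g})_k$.

\begin{corollary}[Entropy stability]
\label{cor:entropy}
If $\mathcal H(Q')<\infty$, then
\begin{equation}
 \mathcal H(Q')-\mathcal H(Q^*)+\theta\{F(Q')-B(\theta)\}\ge\alpha\sum_k\pi_kD(Q'_k\Vert Q_{k,g}).
 \label{eq:stability}
\end{equation}
In particular,
\begin{equation}
 I(B(\theta))=\mathcal H(Q^*)=-\sum_k\pi_k\log\mathcal Z_k(g)-\int gm_g.
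 \label{eq:rate}
\end{equation}
\end{corollary}

\begin{proof}
Recall the entropy inequality $\E_{\nu'}f\le D(\nu'\Vert\nu)+\log\E_\nu e^f$, valid for $f\ge0$. Fix $k$ with $\pi_k>0$ and let $x_k=\E_{Q'_k}X^2$. Under $P_k$, a small multiple of $\int gX^2=\sum_j\lambda_j\gamma_j^2/(2p_k)$ has a finite exponential moment. So $x_k$ is integrable, and
\[
 D(Q'_k\Vert Q_{k,g})=D(Q'_k\Vert P_k)+\log\mathcal Z_k(g)+p_k\int gx_k<\infty.
\]
Taking $Q'=Q^*$ gives the second equality in \eqref{eq:rate}. By \eqref{eq:identity}, the left side of \eqref{eq:stability} then equals $\sum_k\pi_kD(Q'_k\Vert Q_{k,g})-\mathcal R(m_{Q'})$.

Apply the entropy inequality to the $n$-fold products of $Q'_k$ and $Q_{k,g}$, with $f$ the exponent in \eqref{eq:one-type}. By Jensen's inequality for the convex functional $\Psi_k$,
\[
 sn\,\Psi_k(x_k)\le nD(Q'_k\Vert Q_{k,g})-\alpha^{-1}\log(1-s\beta).
\]
Divide by $n$, let $n\to\infty$, and then let $s\uparrow1/\beta$. This gives $\Psi_k(x_k)\le\beta D(Q'_k\Vert Q_{k,g})$. Now \eqref{eq:convex} yields \eqref{eq:stability}. Since $F(Q^*)=B(\theta)$, the first equality in \eqref{eq:rate} follows.
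\end{proof}

\section{Sharp asymptotics and the conditional limit}
\label{sec:sharp}

Let $\pi_{k,d}=n_k/d$. We write $g_d,w_d,K_d,D_d,V_d,B_d$ and $m_d=m_{g_d}$ for the quantities of Section~\ref{sec:saddle} at the actual parameters $(\pi_{\cdot,d},\theta_d)$. The same symbols without the subscript refer to the limiting parameters. Let $b_d=B_d(\theta_d)$, let $I_d$ be the rate at $b_d$ for the actual proportions, and put
\[
 Z_d=\sqrt d\,w_d(q_d-m_d),\qquad \Delta_d=d(b_d-S_d).
\]
Unmarked norms and inner products are those of $L^2([0,T])$.

\begin{theorem}[Sharp probability and conditional fluctuations]
\label{thm:sharp}
Suppose that $\pi_{k,d}\to\pi_k\ge0$ for every $k$ and that $\theta_d\to\theta>0$. Then
\begin{equation}
 P_d(b_d)=\frac{D_d}{\theta_d\sqrt{2\pi dV_d}}\,e^{-dI_d}\,(1+o(1)).
 \label{eq:sharp}
\end{equation}
Let $Z_\perp$ be centered Gaussian in $L^2([0,T])$ with covariance $\Sigma-(\Sigma1)\otimes(\Sigma1)/V$, and let $E_\theta$ be an independent exponential variable of rate $\theta$. Conditionally on $S_d\le b_d$,
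\begin{equation}
 (Z_d,\Delta_d)\Longrightarrow(Z_\perp,E_\theta)\quad\text{in }L^2([0,T])\times\R.
 \label{eq:conditional}
\end{equation}
The conditional expectation of every continuous function of $(Z_d,\Delta_d)$ of polynomial growth also converges. In particular, for $f\in L^2([0,T])$, all mixed conditional moments of $(\langle f,Z_d\rangle,\theta_d\Delta_d)$ converge to those of $(\langle f,Z_\perp\rangle,\theta E_\theta)$.
\end{theorem}

The proof changes the law, applies the central limit theorem, and passes to a local limit by integration by parts.

\subsection{The change of law and the central limit}

Let $Q_d=\bigotimes_kQ_{k,g_d}^{\otimes n_k}$. Define
\[
 z_d=1+\frac{Z_d}{\sqrt d}=\frac{1+\rho q_d}{1+\rho m_d},\qquad R_d=d\int\phi(z_d),\qquad W_d=\sqrt d\,(S_d-b_d).
\]
Then $z_d\ge(1+\rho M)^{-1}$, $\Delta_d=-\sqrt d\,W_d$ and $W_d=\langle1,Z_d\rangle-R_d/\sqrt d$. Also $\theta_dR_d=d\,\mathcal R(q_d)$ at the actual parameters. By \eqref{eq:rate} and \eqref{eq:identity},
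\begin{equation}
 \frac{d\Prb}{dQ_d}=\exp\Big\{-dI_d+d\int g_d(q_d-m_d)\Big\}=e^{-dI_d}\,e^{\theta_dR_d}\,e^{-\theta_d\Delta_d}.
 \label{eq:likelihood}
\end{equation}
Taking $s=1$ in \eqref{eq:moment} already gives $P_d(b_d)\le\alpha_d^{-m/\alpha_d}e^{-dI_d}$ for every $d$, where $\alpha_d$ is the value of $\alpha$ at $\theta_d$.

Until the end of Section~\ref{sec:local}, the paths have law $Q_d$ and $d$ is large. Call a sequence of random variables \emph{tame} if it is bounded in $L^j(Q_d)$ for every finite $j$. Sums and products of tame sequences are tame. Fix $1<r<s<1/\beta$. By \eqref{eq:moment} and H\"older's inequality,
\begin{equation}
 \text{$e^{\theta_dR_d}$ times any tame sequence is bounded in $L^r(Q_d)$.}
 \label{eq:ui}
\end{equation}
We also use the following case of Rosenthal's inequality. Let $T_1,\dots,T_d$ be independent, each a product of two centered jointly Gaussian variables with variances at most $C$. Then
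\begin{equation}
 \E\Big|d^{-1/2}\sum_i(T_i-\E T_i)\Big|^j\le C_j,\qquad j\ge2,
 \label{eq:rosenthal}
\end{equation}
where $C_j$ depends only on $j$ and $C$.

\begin{lemma}[Central limit]
\label{lem:clt}
The sequence $\|Z_d\|$ is tame. If $Z$ is centered Gaussian with covariance $K/\theta$, then
\[
 (Z_d,R_d,W_d)\Longrightarrow\big(Z,\tfrac12\|Z\|^2,\langle1,Z\rangle\big).
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:rosenthal} at each time bounds $\E\int|Z_d|^j$ for every $j\ge2$, so $\|Z_d\|$ is tame. By Wick's formula $Z_d$ has covariance $K_d/\theta_d$, which converges to $K/\theta$ in trace norm. The trace tails are thus uniformly small, and $(Z_d)$ is tight in $L^2$. Each $\langle f,Z_d\rangle$ is a normalized sum of independent centered variables with bounded third moments. Lyapunov's theorem therefore gives $Z_d\Rightarrow Z$. Since $z_d$ is bounded away from zero, Taylor's formula gives $|R_d-\frac12\|Z_d\|^2|\le Cd^{-1/2}\int|Z_d|^3$, which tends to zero in mean.
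\end{proof}

\subsection{A weighted local limit by integration by parts}
\label{sec:local}

Let $h:L^2([0,T])\to\R$ satisfy, for some $C$ and $j$,
\begin{equation}
 |h(z)-h(z')|\le C(1+\|z\|+\|z'\|)^j\,\|z-z'\|,
 \label{eq:test}
\end{equation}
and let $\psi$ be a measurable function of polynomial growth on $[0,\infty)$. Put
\[
 Y_d=e^{\theta_dR_d}h(Z_d),\qquad \psi_d(y)=e^{-\theta_dy}\psi(y)\mathbf 1_{\{y\ge0\}}.
\]
Note that $|\psi_d(y)|\le Ce^{-\theta|y|/2}$ for large $d$.

\begin{lemma}[Weighted local limit]
\label{lem:local}
As $d\to\infty$,
\[
 \sqrt d\;\E_{Q_d}[Y_d\,\psi_d(\Delta_d)]\longrightarrow
 \frac D{\sqrt{2\pi V}}\;\E h(Z_\perp)\int_0^\infty e^{-\theta y}\psi(y)\,dy.
\]
\end{lemma}

\begin{proof}
\emph{The limiting density.}
Diagonalize $K$, and recall that $\|K\|<1$. The weight $e^{\theta\|Z\|^2/2}$ has mean $D$, and after normalization it turns $Z$ into a centered Gaussian element with covariance $\Sigma$. Under the new law, $\langle1,Z\rangle$ is $N(0,V)$. It is independent of $Z-\langle1,Z\rangle\Sigma1/V$, which has the law of $Z_\perp$. Hence the signed measure $\E[e^{\theta\|Z\|^2/2}h(Z);\,\langle1,Z\rangle\in dx]$ has the continuous density
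\[
 \nu(x)=\frac D{\sqrt{2\pi V}}\,e^{-x^2/(2V)}\,\E h\Big(Z_\perp+\frac xV\,\Sigma1\Big).
\]

\emph{Dilating the initial values.}
Number the paths $X_1,\dots,X_d$, and let $p_i$ and $C_i$ be the power and tilted covariance of path $i$. Gaussian regression gives
\[
 X_i=\xi_if_i+X_i^\circ,\qquad \xi_i=\frac{X_i(0)}{\sqrt{C_i(0,0)}},\qquad f_i=\frac{C_i(\cdot,0)}{\sqrt{C_i(0,0)}}.
\]
The vector $\xi$ is standard normal in $\R^d$ and independent of the paths $X_i^\circ$. Let $\tau=|\xi|$. Holding $\xi/\tau$ and the $X_i^\circ$ fixed, define
\[
 \mathcal D=d^{-1/2}\,\tau\,\partial_\tau,\qquad N_d=d^{-1/2}(\tau^2-d).
\]
Integration by parts against the density of $\tau$, which is proportional to $\tau^{d-1}e^{-\tau^2/2}$, gives
\begin{equation}
 \E[\mathcal DU]=\E[N_dU]
 \label{eq:ibp}
\end{equation}
whenever $U$ is locally Lipschitz in $\tau\ge0$ and $U$, $N_dU$, $\mathcal DU$ are integrable. The boundary term vanishes at zero. It also vanishes along a sequence tending to infinity, because $U$ is integrable.

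Direct differentiation gives
\begin{gather*}
 G_d:=\mathcal DZ_d=\frac{2w_d}d\sum_ip_i\,\xi_if_iX_i,\qquad
 \mathcal DR_d=\int\frac{Z_dG_d}{z_d},\\
 J_d:=\mathcal DW_d=\langle1,G_d\rangle-\frac{\mathcal DR_d}{\sqrt d}.
\end{gather*}
The mean $\E G_d=2w_d\,d^{-1}\sum_ip_if_i^2$ converges uniformly to a continuous nonnegative function that is positive at time zero. So $\bar J_d:=\langle1,\E G_d\rangle$ converges to some $J>0$. By \eqref{eq:rosenthal}, $N_d$ and $\sqrt d\,\|G_d-\E G_d\|$ are tame. It follows that $\|G_d\|$, $\mathcal DR_d$ and $\sqrt d\,(J_d-\bar J_d)$ are tame. By \eqref{eq:test}, so are $h(Z_d)$ and $\mathcal D[h(Z_d)]$. Now \eqref{eq:ui} shows that
\begin{equation}
 Y_d,\quad N_dY_d,\quad \mathcal DY_d,\quad J_dY_d,\quad \sqrt d\,(J_d-\bar J_d)Y_d
 \quad\text{are bounded in }L^r(Q_d).
 \label{eq:bounded}
\end{equation}

\emph{Convergence of the weighted densities.}
For $\zeta\in C_c(\R)$, apply \eqref{eq:ibp} to $U=Y_d\int_{-\infty}^{W_d}\zeta$. By Fubini's theorem,
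\begin{equation}
 \E[J_dY_d\,\zeta(W_d)]=\int_\R\zeta(x)\nu_d(x)\,dx,\qquad
 \nu_d(x):=\E[N_dY_d-\mathcal DY_d;\,W_d>x].
 \label{eq:density}
\end{equation}
Thus $\nu_d$ is the density of the signed measure $\E[J_dY_d;\,W_d\in dx]$, and \eqref{eq:density} holds for every bounded measurable $\zeta$. By \eqref{eq:bounded} and H\"older's inequality,
\[
 |\nu_d(x)|\le C,\qquad
 |\nu_d(x)-\nu_d(x')|\le C\,Q_d(|W_d|\le\varepsilon)^{1-1/r}\quad\text{for }|x|,|x'|\le\varepsilon.
\]
Take a continuous probability density $\zeta$ supported in $[-\varepsilon,\varepsilon]$. By Lemma~\ref{lem:clt} and the uniform integrability of $J_dY_d$, the left side of \eqref{eq:density} tends to $J\int_\R\zeta\nu$. For any $x_d\to0$, therefore,
\[
 \limsup_{d\to\infty}\Big|\nu_d(x_d)-J\int_\R\zeta\nu\Big|\le C\,\Pr(|\langle1,Z\rangle|\le\varepsilon)^{1-1/r}.
\]
The normal variable $\langle1,Z\rangle$ is nondegenerate, so letting $\varepsilon\downarrow0$ gives $\nu_d(x_d)\to J\nu(0)$. Since $\Delta_d=-\sqrt d\,W_d$, dominated convergence yields
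\begin{equation}
 \sqrt d\;\E[J_dY_d\,\psi_d(\Delta_d)]=\int_0^\infty\psi_d(y)\,\nu_d(-y/\sqrt d)\,dy
 \longrightarrow J\nu(0)\int_0^\infty e^{-\theta y}\psi(y)\,dy.
 \label{eq:with-jacobian}
\end{equation}

\emph{Removing the factor $J_d$.}
The limit law of $W_d$ has no atom at zero, so $|\Delta_d|\to\infty$ in probability. Hence the uniformly bounded variables $\psi_d(\Delta_d)$ tend to zero in probability. By the last bound in \eqref{eq:bounded},
\[
 \E\big[\sqrt d\,(J_d-\bar J_d)Y_d\,\psi_d(\Delta_d)\big]\longrightarrow0.
\]
We may therefore replace $J_d$ in \eqref{eq:with-jacobian} by the constant $\bar J_d$. Dividing by $\bar J_d\to J>0$ proves the lemma.
\end{proof}

\subsection{From the local limit to the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The event $S_d\le b_d$ is $\Delta_d\ge0$. By \eqref{eq:likelihood} and Lemma~\ref{lem:local},
\[
 \sqrt d\,e^{dI_d}\,\E_\Prb[h(Z_d)\psi(\Delta_d);\,S_d\le b_d]
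 \longrightarrow\frac D{\theta\sqrt{2\pi V}}\;\E h(Z_\perp)\,\E\psi(E_\theta).
\]
The choice $h=\psi=1$ gives \eqref{eq:sharp}, since $(D_d,V_d,\theta_d)\to(D,V,\theta)$. Dividing by this case,
\[
 \E_\Prb[h(Z_d)\psi(\Delta_d)\mid S_d\le b_d]\longrightarrow\E h(Z_\perp)\,\E\psi(E_\theta).
\]
Take $h$ and $\psi$ bounded and Lipschitz. Both marginals converge, so the pair is tight, and the products identify its limit. This is \eqref{eq:conditional}. Finally, $h(z)=(1+\|z\|)^j$ and $\psi(y)=(1+y)^j$ show that conditional moments of every order stay bounded. Functions of polynomial growth are therefore uniformly integrable.
\end{proof}

\section{Fixed thresholds and conditional path laws}
\label{sec:consequences}

The exponent and the conditional path laws can now be read off from the sharp result. Let $\pi_{k,d}\to\pi_k\ge0$, and fix
\[
 0<b<b_0:=\int\log\Big(1+\rho\sum_k\pi_kp_kC_{k,0}(t,t)\Big)dt.
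\]

\begin{corollary}[The exponent at a fixed threshold]
\label{cor:exponent}
There is a unique $\theta>0$ with $B(\theta)=b$. For large $d$ there is a unique $\theta_d$ with $B_d(\theta_d)=b$, and $\theta_d\to\theta$. Thus Theorem~\ref{thm:sharp} applies with $b_d=b$, and both $I_d$ and $-d^{-1}\log P_d(b)$ converge to $I(b)$.
\end{corollary}

\begin{proof}
Let $\theta\ne\theta'$ have fixed points $g,g'$. Their tilts differ on some type of positive proportion. Otherwise $m_g=m_{g'}$, so $g'=(\theta'/\theta)g$, and this rescaling changes the variance of every $\gamma_j$ with $\lambda_j>0$. Adding \eqref{eq:stability} at each saddle, tested on the other, therefore gives $(\theta-\theta')(B(\theta')-B(\theta))>0$. So $B$ is strictly decreasing.

As $\theta\downarrow0$, we have $g\to0$ uniformly and $B(\theta)\to b_0$. Next, $g\ge c\theta$ with $c=\rho/(1+\rho M)$. If $\lambda_j$ now denote the eigenvalues of $A_{k,1}$, then \eqref{eq:cov} gives $2p_k\int c_k\le\sum_j\lambda_j/(1+c\theta\lambda_j)$. Hence $B(\theta)\le\rho\int m_g\to0$ as $\theta\to\infty$. Monotonicity and joint continuity in $(\pi,\theta)$ give the claims about the roots. The limits follow from \eqref{eq:rate} and \eqref{eq:sharp}.
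\end{proof}

\begin{corollary}[Conditioned paths]
\label{cor:paths}
Let $\Prb_d^b$ be the law of the paths given $S_d\le b$, and let $Q_d^*=\bigotimes_kQ_{k,g}^{\otimes n_k}$ be the product tilt at the limiting saddle. For every $\eta>0$,
\[
 \limsup_{d\to\infty}\frac1d\log\Prb_d^b(\|q_d-m_g\|_\infty\ge\eta)<0,
 \qquad D(\Prb_d^b\Vert Q_d^*)=o(d).
\]
Among the types with $\pi_k>0$, any fixed finite family of paths converges in total variation under $\Prb_d^b$ to independent paths with laws $Q_{k,g}$. The empirical law of each such type converges weakly in probability to $Q_{k,g}$.
\end{corollary}

\begin{proof}
By \eqref{eq:likelihood} and \eqref{eq:sharp}, $L_d=d\Prb_d^b/dQ_d\le C\sqrt d\,e^{\theta_dR_d}$. So $\|L_d\|_{L^s(Q_d)}\le C\sqrt d$ by \eqref{eq:moment}. By H\"older's inequality, events that are exponentially unlikely under $Q_d$ remain so under $\Prb_d^b$.

\emph{Concentration.}
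The densities $dQ_{k,g_d}/dP_k$ are uniformly bounded. By Fernique's theorem \cite{Fernique}, the variables $\|X_i\|_\infty^2$ then have a uniformly bounded exponential moment under $Q_d$. Let $\omega_i$ be the modulus of continuity of $p_iX_i^2$ at scale $\delta$. Dominated convergence under $P_k$ allows us to choose $\delta$ with $\E_{Q_d}\omega_i\le\eta/8$ for all $i$ and $d$. For a finite $\delta$-net $(t_j)$,
\[
 \|q_d-m_d\|_\infty\le\max_j|q_d(t_j)-m_d(t_j)|+\frac1d\sum_i(\omega_i+\E_{Q_d}\omega_i).
\]
By Bernstein's inequality, the right side exceeds $\eta/2$ with exponentially small $Q_d$-probability. Since $m_d\to m_g$ uniformly, the first claim follows. The claim on empirical laws follows in the same way from Hoeffding's inequality, because $Q_{k,g_d}\to Q_{k,g}$ in total variation.

\emph{Entropy.}
Jensen's inequality gives $D(\Prb_d^b\Vert Q_d)\le(s-1)^{-1}\log\E_{Q_d}L_d^s=O(\log d)$. Moreover,
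\[
 d^{-1}\log(dQ_d/dQ_d^*)=\int(g-g_d)q_d+o(1),
\]
with a deterministic error term. The conditional mean of the right side tends to zero, since that of $\|q_d\|$ is bounded by Theorem~\ref{thm:sharp}. Thus $D(\Prb_d^b\Vert Q_d^*)=o(d)$.

The total variation claim now follows by Csisz\'ar's argument \cite{Csiszar}, as in \cite{XZ}. There are order $d$ disjoint families with the given types, and they all have the same conditional law. Entropy relative to a product measure is superadditive, so each family has relative entropy $o(1)$. Pinsker's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Albeverio and S. Liang. Asymptotic expansions for the Laplace approximations of sums of Banach space-valued random variables. \emph{Ann. Probab.} 33 (2005), 300--336.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

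\bibitem{Ball} K. Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{BC} V. Bally and L. Caramellino. On the distance between probability density functions. arXiv:1311.7555.

\bibitem{Barthe} F. Barthe. A continuous version of the Brascamp--Lieb inequalities. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1850, Springer, 2004, 53--63.

\bibitem{Bol} E. Bolthausen. Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} 72 (1986), 305--318.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20 (1976), 151--173.

\bibitem{CCE} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

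\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss. A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \emph{J. Geom. Anal.} 14 (2004), 487--520.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689.

\bibitem{CEM} D. Cordero-Erausquin and B. Maurey. Some extensions of the Pr\'ekopa--Leindler inequality using Borell's stochastic approach. arXiv:1512.05131.

\bibitem{Csiszar} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem{Fernique} X. Fernique. Int\'egrabilit\'e des vecteurs gaussiens. \emph{C. R. Acad. Sci. Paris S\'er. A--B} 270 (1970), A1698--A1699.

\bibitem{HLN} Y. Hu, F. Lu and D. Nualart. Convergence of densities of some functionals of Gaussian processes. \emph{J. Funct. Anal.} 266 (2014), 814--875.

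\bibitem{Lehec} J. Lehec. Short probabilistic proof of the Brascamp--Lieb and Barthe theorems. \emph{Canad. Math. Bull.} 57 (2014), 585--597.

\bibitem{LH} A.-J. Li and Q. Huang. Continuous improved H\"older and reverse H\"older inequalities for Gaussian random vectors. arXiv:2611.22143 (2026).

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{Thompson} A. C. Thompson. On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{XZ} H. Xu and H. Zhao. Large deviations and conditional laws for a time-integrated logarithm of averaged Gaussian squares. arXiv:2611.27682 (2026).

\end{thebibliography}
\end{document}
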